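\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{{\hbox{\sc opt}}}
\newcommand{\BLP}{{\hbox{\sc blp}}}

\begin{document}

\title{A Constant Factor Approximation Algorithm for\\
Joint Replenishment with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the capacitated joint replenishment problem (CJRP), demands for several
items must be met by orders placed over $T$ periods. An order pays a joint
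cost, plus an item cost for each item that it contains, and its volume may
not exceed the capacity of its period. The goal is to minimize the sum of
ordering and holding costs. Constant factor approximations were known
without capacities, and without item costs, but not when both are present.

We give an $86$-approximation algorithm for CJRP when no item cost exceeds
a joint cost, and also when the item costs are equal. Joint costs and
capacities may vary arbitrarily over time, every demand may have its own
holding and backlogging costs, and no capacity is violated. In particular,
this gives a constant factor for the classical multi-item capacitated
lot-sizing problem with equal setup costs. For unrestricted item costs we
obtain an $O(1/\eps^2)$-approximation that exceeds the capacities by a
factor of at most $1+\eps$.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and motivation.}
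An instance of the capacitated joint replenishment problem (CJRP) has
periods $1,\dots,T$, a set of items, and a set $J$ of demands. Demand $j$
asks for $d_j>0$ units of item $i(j)$. These units may be split among
periods, and each unit ordered in period $s$ incurs a holding cost
$h_j(s)\in[0,\infty]$. We require only that $h_j$ is {\em unimodal}: every
set $\{s: h_j(s)\le\tau\}$ is an interval. This covers the usual inventory
costs, backlogging penalties, and time windows. An order in period $s$
contains at most $C_s$ units in total. It costs $K_s$ (the {\em joint
cost}), plus $k_i$ (the {\em item cost}) for every item $i$ that it
contains. A feasible {\em plan} serves all demands within the capacities,
and we seek one of minimum total cost, denoted by $\OPT$.

The model describes products that share a truck, a supplier, or a
production line. It is also known as coordinated capacitated lot sizing,
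and it has a large literature of exact and heuristic methods
(see~\cite{RNS09,FMT07}). The joint and item costs are often called the
major and minor setup costs. With no joint costs, it is the classical
multi-item capacitated lot-sizing problem, which goes back to
Manne~\cite{Man58}.

\paragraph{Our results.}
Put $\kappa=\max_i k_i$ and
$$
\rho=\frac{\kappa}{\min_s K_s+\min_i k_i}
$$
(with $\rho=0$ if $\kappa=0$). We give a deterministic polynomial time
$(66+20\rho)$-approximation algorithm for CJRP. If the minor costs do not
exceed the major costs, or if the item costs are equal, then $\rho\le 1$
and the factor is at most $86$. To our knowledge no constant factor was
known in either case, even with equal capacities.

For unbounded $\rho$ our result is weaker. We find a plan of cost
$O(1/\eps^2)\cdot\OPT$ that orders at most $(1+\eps)C_s$ units in each
period $s$. We do not settle whether this slack can be removed.

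The obstacle is that item costs call for consolidating each item into few
orders, while hard capacities may leave no room to move even one unit. We
therefore consolidate all items at once, by passing to a vertex of a linear
program with few constraints. For each item, time is cut into phases in
which a fractional solution orders the item a small constant number of
times. Fractions of demands that are restricted to part of a phase are tied
into bundles, which can only be scaled as a whole. The remaining fractions
form one pool per phase. The program has two constraints per phase, one per
open period, and one per demand. We can afford an item order for each
constraint of the first two kinds. A demand's constraint costs nothing if
the demand uses a pool, and we use an iterative procedure to ensure that
every demand does. The objective is designed so that this procedure never
increases it.

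\paragraph{Previous work.}
Without capacities the problem is strongly NP-hard~\cite{AJR89}. Its
approximation ratio was brought down from $2$~\cite{LRS06} to
$1.8$~\cite{LRSS08} and $1.791$~\cite{BBCJNS14}. In that setting, with a
fixed joint cost, an item whose cost exceeds the joint cost can be planned
separately at a constant loss (see, e.g.,~\cite{MNR25}). So $\rho\le1$
contains the core of the uncapacitated problem.

With capacities, the single item problem has a fully polynomial
approximation scheme~\cite{HW01}. For many items and no item costs, Levi,
Lodi, and Sviridenko~\cite{LLS08} gave a $2$-approximation for equal
capacities, and Li~\cite{Li17} gave a $10$-approximation for arbitrary
capacities. These two papers are the closest to ours. Item costs are
allowed in the heuristics of~\cite{FMT07}, whose guarantees need additional
conditions on the parameters. Lu, Ren, and Liu~\cite{LRL26} obtain constant
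factors for a different capacitated model, with a maximum-delay objective.
Fixed charge transportation corresponds to one demand per item, no joint
costs, and arbitrary functions $h_j$. It has a $2$-approximation for equal
item costs, and is hard to approximate within a logarithmic factor for
unequal ones~\cite{CLL25}.

We choose the open periods using Li's covering inequalities, which extend
those of~\cite{CFLP00}, and his rounding theorem for intervals. Our
placement of demands in these periods is a two-sided version of his. Phases
delimited by accumulated fractional cost, each paying for a constant number
of operations, are used in~\cite{AR13} for reordering buffers, and a
related device appears in~\cite{LRSS08}. Counting the support of a vertex
is a standard tool~\cite{LST90,LRS11}, and the threshold form of our
objective is that of conditional value-at-risk~\cite{RU00}. What is new is
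the program of bundles and pools, and the way it is rounded.

\section{The Algorithm}

We assume that the instance is feasible, all finite data are nonnegative
integers, all capacities are positive, and each item $i$ has a nonempty set
$J_i$ of demands. For a set $I$ of periods we write
$C(I)=\sum_{s\in I}C_s$ and $x_j(I)=\sum_{s\in I}x_{js}$, and similarly for
other vectors. Also, $t_+=\max\{t,0\}$.

Let $x_{js}$ be the fraction of demand $j$ that is ordered in period $s$.
It is fixed to $0$ if $h_j(s)=\infty$, and we take $0\cdot\infty=0$. Let
$y_s$ indicate an order in period $s$, and let $z_{is}$ indicate that this
order contains item $i$. The holding cost is
$H(x)=\sum_{j,s}d_jh_j(s)x_{js}$. We use the constraints
\begin{align}
\sum_s x_{js}&=1 &&\forall j,\label{c:demand}\\
0\le x_{js}\le z_{i(j)s}\le y_s&\le 1 &&\forall j,s,\label{c:link}\\
\sum_{s\in I\setminus A}\min\{C_s,R\}\,y_s+\sum_{j\in D}d_j\,(1-x_j(I))&\ge R
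  &&\forall I,A,D.\label{c:cover}
\end{align}
In~\eqref{c:cover}, $I$ is an interval of periods, $A\subseteq I$,
$D\subseteq J$, and $R=d(D)-C(A)$. The constraint is imposed only if $R>0$.
It is convenient to put the losses of the rounding into the objective
function:
$$
F(x,y,z)=20\sum_s(K_s+\kappa)y_s+66\sum_{i,s}k_iz_{is}+4H(x).
$$
Let $F^*$ be the minimum of $F$ over feasible plans.

Only a few of the constraints~\eqref{c:cover} are needed. Given a point
$(x,y,z)$, put
$$
A_I=\{s\in I: y_s\ge 1/20\},\qquad D_I=\{j: x_j(I)>1/2\}.
$$
The point is {\em admissible} if it satisfies~\eqref{c:demand}
and~\eqref{c:link}, and satisfies~\eqref{c:cover} for $(I,A_I,D_I)$ for
every interval $I$.

\begin{proposition}\label{pr:solve}
An admissible point with $F(x,y,z)\le F^*$ can be found in polynomial time.
\end{proposition}

\begin{proof}
Every feasible plan satisfies~\eqref{c:cover}. This is immediate if it has
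an order in $I\setminus A$ of capacity at least $R$. Otherwise, the first
sum is the capacity of its orders in $I\setminus A$, and the second is the
volume of $D$ served outside $I$. Together they are at least $d(D)-C(A)$.

We now proceed as in~\cite{CFLP00,Li17}. For an integer $V$, run the
ellipsoid method on~\eqref{c:demand}--\eqref{c:cover} and $F\le V$. Stop if
the current point is admissible and has $F\le V$. Otherwise, the failed
test supplies a violated constraint. The run stops at such a point whenever
$V\ge F^*$, as the polytope is then nonempty. Binary search gives a value
$V$ for which the run succeeds while the run for $V-1$ fails. Once $y$ and
$z$ are fixed, the best quantities solve a transportation problem, so $F^*$
is an integer. Hence $V\le F^*$.
\end{proof}

The heart of the paper is a rounding theorem.

\begin{theorem}\label{thm:main}
Given an admissible point $(x,y,z)$, a feasible plan of cost at most
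$F(x,y,z)$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{corollary}\label{cor:main}
CJRP has a deterministic polynomial time $(66+20\rho)$-approximation
algorithm.
\end{corollary}

\begin{proof}
Suppose that an optimal plan places $N$ orders. Each costs at least
$\min_sK_s+\min_ik_i$, so $\kappa N\le\rho\cdot\OPT$. By
Proposition~\ref{pr:solve} and Theorem~\ref{thm:main}, we obtain a plan of
cost at most $F^*\le 66\cdot\OPT+20\kappa N$.
\end{proof}

The rounding uses the following result as a black box.

\begin{theorem}[Li~{\cite[Theorem 2.2]{Li17}}]\label{thm:li}
Let the periods have capacities $C_s>0$ and costs $c_s\ge0$, and let every
interval $I$ have a requirement $R_I\ge0$. Let $\hat y\in[0,1]^T$,
$S^+=\{s:\hat y_s=1\}$, and $\tilde R_I=(R_I-C(S^+\cap I))_+$. Suppose that
every $I$ with $\tilde R_I>0$ satisfies
$$
\sum_{s\in I\setminus S^+}\min\{C_s,\tilde R_I\}\,\hat y_s\ge10\tilde R_I
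\qquad\hbox{or}\qquad
\sum_{s\in I\setminus S^+:\ C_s\ge\tilde R_I}\hat y_s\ge 6 .
$$
Then one can find in polynomial time a set $S\supseteq S^+$ such that
$C(S\cap I)\ge R_I$ for all $I$, and $c(S)\le\sum_sc_s\hat y_s$.
\end{theorem}

Fix an admissible point. We split the demands into parcels, and the time
line of each item into phases.

\begin{definition}\label{def:parcel}
For a demand $j$, draw $\theta$ uniformly from $(0,1/2)$ and put
$$
a=\min\{s:x_j([1,s])\ge\theta\},\qquad
b=\min\{s:x_j([1,s])\ge\theta+1/2\}.
$$
Each outcome $(a,b)$ of probability $w>0$ defines a {\em parcel} of $j$,
with volume $wd_j$ and {\em window} $[a,b]$.
\end{definition}

A demand has at most $2T$ parcels, and they are easily listed.

\begin{definition}\label{def:phase}
The {\em phases} of item $i$ partition the periods from left to right. Each
phase is the longest interval $P$ that starts at the first uncovered period
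and has $z_i(P)\le1/16$. If there is no such interval, the phase is that
single period. An {\em end} of $P$ is a nonempty proper prefix or suffix of
$P$. The {\em weight} of an end $U$ is $m_U=2z_{iu}$, where $u$ is the last
period of $U$ if $U$ is a prefix, and the first if $U$ is a suffix.
\end{definition}

Phases and ends of different items are regarded as different objects. Let
$p_i$ be the number of phases of item $i$. For a phase $P$ of item $i(j)$,
put $h_j(P)=\max_{s\in P}h_j(s)$.

The algorithm chooses a set $S$ of open periods, and maintains a threshold
$\tau_j\ge0$ for each demand $j$. For each end $U$ of item $i$, it also
maintains a {\em bundle}, which consists of a fraction $g_{jU}\ge0$ of each
demand $j\in J_i$. These data define a linear program $\BLP$ with three
kinds of nonnegative variables. For $s\in U\cap S$, the variable
$\lambda_{Us}$ is the multiple of bundle $U$ that is ordered in period $s$.
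(It may exceed $1$.) For a phase $P$ of item $i(j)$ with $h_j(P)<\infty$,
the variable $f_{jP}$ is the fraction of demand $j$ in the {\em pool} of
$P$. For $s\in P\cap S$, the variable $v_{Ps}$ is the volume of this pool
that is ordered in period $s$. We abbreviate by
$$
\mu_{js}=\sum_{U}g_{jU}\lambda_{Us}
$$
the fraction of $j$ that the bundles of its item serve in period $s$. The
constraints of $\BLP$ are
\begin{align}
\sum_s\mu_{js}+\sum_Pf_{jP}&=1 &&\forall j,\label{b:demand}\\
\sum_jd_jf_{jP}-\sum_sv_{Ps}&=0 &&\forall P,\label{b:pool}\\
\sum_{U\text{ end of }P}m_U\sum_s\lambda_{Us}&\le1/4 &&\forall P,\label{b:mass}\\
\sum_jd_j\mu_{js}+\sum_{P\ni s}v_{Ps}&\le C_s &&\forall s\in S,\label{b:cap}
\end{align}
and it minimizes
$$
\Phi=\sum_jd_j\Big(\tau_j+2\sum_s(h_j(s)-\tau_j)_+\,\mu_{js}
      +\sum_P(h_j(P)-\tau_j)_+\,f_{jP}\Big).
$$

The rounding consists of five steps.
\begin{enumerate}
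\item\label{s:open} For every interval $I$, put
  $N_I=\sum_jd_j(2x_j(I)-1)_+$. Put $R_I=d(D_I)$ if $N_I>C(A_I)$, and
  $R_I=0$ otherwise. Obtain $S$ from Theorem~\ref{thm:li}, with
  $c_s=K_s+\kappa$ and $\hat y_s=\min\{20y_s,1\}$.
  Claim~\ref{cl:open} verifies the hypothesis.
\item\label{s:place} Using a maximum flow, distribute every parcel among the
  open periods of its window, respecting the capacities.
  Claim~\ref{cl:place} shows that this is possible.
\item\label{s:init} For a demand $j$, a phase $P$ of item $i(j)$, and an end
  $U$ of $P$, consider the parcels of $j$ whose windows intersect $P$ in
  exactly $U$. Let $d_jg_{jU}$ be the volume of these parcels that was
  placed in $U$. Put $\tau_j=0$ for all $j$.
\item\label{s:loop} Compute an optimal vertex of $\BLP$. If every demand has
  a positive variable $f_{jP}$, go to step~\ref{s:out}. Otherwise take a
  demand $j$ that has none. Reset $\tau_j$ to the least $\tau$ for which
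  $\mu_j(\{s:h_j(s)\le\tau\})>1/2$. Choose a phase $P$ of item $i(j)$ with
  $h_j(P)\le\tau_j$ and $\mu_j(P)>0$, which exists by
  Claim~\ref{cl:loop}. Set $g_{jU}=0$ for all ends $U$ of $P$, and repeat
  this step.
\item\label{s:out} Output the plan
  $$
  \bar x_{js}=\mu_{js}+\sum_{P\ni s:\ f_{jP}>0}
       f_{jP}\cdot\frac{v_{Ps}}{\sum_tv_{Pt}}\qquad(s\in S).
  $$
\end{enumerate}
If integral quantities are desired, they can be obtained at no extra cost by
solving a transportation problem on the item orders of $\bar x$.

\section{Analysis}

We start with three properties of the parcels.

\begin{proposition}\label{pr:parcel}
The random window $[a,b]$ of demand $j$ satisfies:
(i) $\Pr[a=s]+\Pr[b=s]=2x_{js}$ for every period $s$;
(ii) $x_j([a,b])>1/2$;
(iii) $\Pr\big[[a,b]\subseteq I\big]=(2x_j(I)-1)_+$ for every interval $I$.
\end{proposition}

\begin{proof}
A fair mixture of $\theta$ and $\theta+1/2$ is uniform on $(0,1)$. So a fair
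mixture of $a$ and $b$ has distribution $x_j$, which is (i). Part (ii)
follows from $x_j([1,a-1])<\theta$ and $x_j([1,b])\ge\theta+1/2$. For
(iii), the window lies in $I=[l,r]$ exactly when
$x_j([1,l-1])<\theta\le x_j([1,r])-1/2$.
\end{proof}

The next five claims show that every step can be carried out.

\begin{claim}\label{cl:open}
Step~\ref{s:open} finds a set $S$ with
$\sum_{s\in S}(K_s+\kappa)\le20\sum_s(K_s+\kappa)y_s$ and
$C(S\cap I)\ge N_I$ for every interval $I$.
\end{claim}

\begin{proof}
We have $S^+\cap I=A_I$. Put $O=\sum_{j\in D_I}d_j(1-x_j(I))$, so that
$N_I=d(D_I)-2O$. Suppose that $N_I>C(A_I)$. Then
$\tilde R_I=d(D_I)-C(A_I)>2O$, and admissibility gives
$$
\sum_{s\in I\setminus A_I}\min\{C_s,\tilde R_I\}\,\hat y_s
\ge20(\tilde R_I-O)\ge10\tilde R_I .
$$
All other intervals have $R_I=0$. So Theorem~\ref{thm:li} applies, and gives
the cost bound. If $N_I>C(A_I)$, then $C(S\cap I)\ge d(D_I)\ge N_I$.
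Otherwise $C(S\cap I)\ge C(A_I)\ge N_I$.
\end{proof}

\begin{claim}\label{cl:place}
The placement required in step~\ref{s:place} exists.
\end{claim}

\begin{proof}
Take any set of parcels, and split the union of their windows into maximal
intervals. Each window lies in one of these. By
Proposition~\ref{pr:parcel}(iii), the parcels whose windows lie in an
interval $I$ have total volume $N_I\le C(S\cap I)$. Summing over the
intervals gives Hall's condition.
\end{proof}

\begin{claim}\label{cl:bundle}
Let $P$ be a phase of item $i$ and let $j\in J_i$. A window of $j$ that
meets $P$ intersects it in $P$ or in an end of $P$. Every end $U$ of $P$ has
$g_{jU}\le m_U$ at all times, and the ends of $P$ have total weight at most
$1/4$.
\end{claim}

\begin{proof}
A single period has no ends, and the claim is trivial for it. Otherwise
$x_j(P)\le z_i(P)\le1/16$, so by Proposition~\ref{pr:parcel}(ii) no window
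of $j$ lies inside $P$. The intersection is therefore a prefix or a suffix
of $P$. If it is an end $U$, then the period $u$ of
Definition~\ref{def:phase} is an endpoint of the window. By
Proposition~\ref{pr:parcel}(i), initially $g_{jU}\le2x_{ju}\le m_U$, and
$g_{jU}$ never increases. Finally, each period plays the role of $u$ for at
most one prefix and one suffix, so the total weight is at most
$4z_i(P)\le1/4$.
\end{proof}

By unimodality, $h_j\le h_j(a)+h_j(b)<\infty$ throughout a window $[a,b]$ of
$j$. In particular $h_j$ is finite on $U$ whenever $g_{jU}>0$, so $\Phi$ has
finite coefficients.

\begin{claim}\label{cl:init}
After step~\ref{s:init}, $\BLP$ has a solution with $\Phi\le4H(x)$.
\end{claim}

\begin{proof}
Consider a phase $P$ of item $i$ and the volume of this item that
step~\ref{s:place} placed in $P$. The volume that comes from parcels whose
windows contain $P$ goes to the pool, and this determines $f_{jP}$ and
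$v_{Ps}$. By Claim~\ref{cl:bundle}, the rest makes up the bundles. Let
$\lambda_{Us}$ be the proportion of the volume of bundle $U$ that was placed
in period $s$, or $0$ if the bundle is empty.

Constraints~\eqref{b:demand} and~\eqref{b:pool} hold by construction.
Constraint~\eqref{b:mass} follows from $\sum_s\lambda_{Us}\le1$ and
Claim~\ref{cl:bundle}. The left side of~\eqref{b:cap} equals the volume that
step~\ref{s:place} placed in $s$.

Each unit of a parcel with window $[a,b]$ belongs to a pool or a bundle whose
periods all lie in $[a,b]$. As $\tau_j=0$, it contributes at most
$2(h_j(a)+h_j(b))$ to $\Phi$. By Proposition~\ref{pr:parcel}(i), these
contributions sum to at most $4H(x)$.
\end{proof}

The variables and the objective of $\BLP$ are nonnegative, so it has an
optimal vertex whenever it is feasible.

\begin{claim}\label{cl:loop}
The phase $P$ required in step~\ref{s:loop} exists. After the update, $\BLP$
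is feasible and its optimum has not increased. There are at most $|J|T$
updates.
\end{claim}

\begin{proof}
All the variables $f_{jP}$ of the chosen demand $j$ vanish, so $\mu_j$ is a
probability distribution by~\eqref{b:demand}. For every phase $P$ of its
item, Claim~\ref{cl:bundle} and~\eqref{b:mass} give
$$
\mu_j(P)=\sum_{U\text{ end of }P}g_{jU}\sum_s\lambda_{Us}\le1/4 .
$$
Let $\tau$ be the new threshold. The set $L=\{s:h_j(s)\le\tau\}$ is an
interval with $\mu_j(L)>1/2$. At most two phases meet $L$ without being
contained in it, and together they carry mass at most $1/2$. So some phase
$P\subseteq L$ has $\mu_j(P)>0$, as required.

To get a solution of the updated program, move to the pool of $P$ what the
bundles of $P$ served of demand $j$. That is, using the values of $\mu$
before the update, put $f_{jP}=\mu_j(P)$ and increase $v_{Ps}$ by
$d_j\mu_{js}$ for each $s\in P\cap S$. Keep all other variables. None of the
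left sides of~\eqref{b:demand}--\eqref{b:cap} changes.

Only the term of $j$ in $\Phi$ is affected. Still using the old $\mu$,
define
$$
\varphi(t)=t+2\sum_s(h_j(s)-t)_+\,\mu_{js}.
$$
The old term is $d_j\varphi(\tau')$, where $\tau'$ is the old threshold. The
new term is $d_j\varphi(\tau)$: since $h_j(P)\le\tau$, the mass that moved
has no excess over $\tau$, whether it is in a bundle or in the pool. The
right derivative of $\varphi$ at $t$ is $2\mu_j(\{s:h_j(s)\le t\})-1$. This
is at most $0$ for $t<\tau$ and positive for $t\ge\tau$. Hence
$\varphi(\tau)\le\varphi(\tau')$.

After the update $\mu_j(P)$ is identically zero, so the pair $(j,P)$ is never
chosen again.
\end{proof}

It remains to count the item orders. At the final vertex, let $n_i$ be the
number of positive variables $\lambda_{Us}$ and $v_{Ps}$ that belong to item
$i$.

\begin{lemma}\label{lm:count}
$\sum_i(n_i-2p_i)_+\le|S|$.
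\end{lemma}

\begin{proof}
In the matrix of~\eqref{b:demand}--\eqref{b:cap}, the columns of the positive
variables are linearly independent. Otherwise we could move slightly in both
directions along a dependence and stay feasible, which is impossible at a
vertex.

Let $E=\{i:n_i>2p_i\}$. Every demand has a positive variable $f_{jP}$, so the
items of $E$ have at least $\sum_{i\in E}(n_i+|J_i|)$ positive variables. The
variables of item $i$ appear only in its own $|J_i|$ rows~\eqref{b:demand},
its own $2p_i$ rows~\eqref{b:pool} and~\eqref{b:mass}, and the $|S|$ shared
rows~\eqref{b:cap}. Therefore
$$
\sum_{i\in E}(n_i+|J_i|)\le\sum_{i\in E}(2p_i+|J_i|)+|S|,
$$
which is the asserted bound.
\end{proof}

These bounds combine to give the rounding theorem.

\begin{proofof}{Theorem~\ref{thm:main}}
The program $\BLP$ has polynomial size, and every threshold is $0$ or a
finite value of some $h_j$. By Claim~\ref{cl:loop}, the algorithm runs in
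polynomial time.

By~\eqref{b:pool}, the denominators in step~\ref{s:out} are positive, and the
volume that $\bar x$ orders in period $s$ is the left side of~\eqref{b:cap}.
By~\eqref{b:demand}, all demands are served. So $\bar x$ is feasible.

A unit of demand $j$ that a bundle serves in period $s$ costs
$h_j(s)\le\tau_j+2(h_j(s)-\tau_j)_+$. A unit in the pool of $P$ costs at most
$h_j(P)\le\tau_j+(h_j(P)-\tau_j)_+$. Together with Claims~\ref{cl:init}
and~\ref{cl:loop}, this gives
$$
H(\bar x)\le\Phi\le4H(x).
$$

Put $Z_i=\sum_sz_{is}$. Item $i$ has a demand, so $Z_i\ge1$. Any two
consecutive phases of $i$ have total $z_i$-mass greater than $1/16$, so
$p_i\le32Z_i+1\le33Z_i$. The plan orders item $i$ in at most $n_i$ periods.
By Lemma~\ref{lm:count}, its item costs total at most
$$
\sum_ik_in_i\le2\sum_ik_ip_i+\kappa|S|\le66\sum_ik_iZ_i+\kappa|S|.
$$
Its joint costs total at most $K(S)$, and Claim~\ref{cl:open} bounds
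$K(S)+\kappa|S|$ by $20\sum_s(K_s+\kappa)y_s$. Adding up, the cost of the plan
is at most $F(x,y,z)$.
\end{proofof}

\section{Concluding Remarks}

The dependence on $\rho$ has a single source. Lemma~\ref{lm:count} allows
$|S|$ item orders beyond those paid for by the phases, and we do not control
which items receive them. The appendix shows that a little spare capacity
removes this dependence. The main question left open is whether a constant
factor is possible with exact capacities and arbitrary item costs. This is
open even without joint costs, and by the hardness result of~\cite{CLL25}
such an algorithm would have to exploit the unimodality of the holding costs.
Our constants were chosen to keep the proofs short. It would be interesting to
approach the much smaller factors that are known without capacities or without
item costs.

\appendix

\section{Arbitrary Item Costs}

\begin{theorem}\label{thm:eps}
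For every $\eps\in(0,1]$, one can compute in polynomial time a plan of cost
$O(1/\eps^2)\cdot\OPT$ that orders at most $(1+\eps)C_s$ units in each period
$s$.
\end{theorem}

The proof groups the periods by capacity, as in~\cite{CGK10}, and ends by
rounding a forest, as in~\cite{LST90}.

\begin{proof}
Put $\eta=\eps/10$ and $M=48/\eta$. Write $Y=\sum_sK_sy_s$ and
$Z=\sum_{i,s}k_iz_{is}$. Minimize $Y+Z+H(x)$ subject to~\eqref{c:demand},
\eqref{c:link}, and
$$
\sum_jd_jx_{js}\le C_sy_s\quad\forall s,\qquad\qquad
\sum_{j\in J_i}d_jx_{js}\le C_sz_{is}\quad\forall i,s.
$$
The optimum is at most $\OPT$.

\medskip\noindent{\em Windows.}
Form phases as in Definition~\ref{def:phase}, with $\eta$ in place of $1/16$.
Then $\sum_ik_ip_i\le3Z/\eta$. Put $\bar h_j=\sum_sh_j(s)x_{js}$, and let
$W_j$ be the union of the phases of item $i(j)$ that lie in the interval
$\{s:h_j(s)\le\bar h_j/\eta\}$. By Markov's inequality this interval has
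$x_j$-mass at least $1-\eta$. At most two phases straddle its boundary, each
of mass at most $\eta$. So $W_j$ is an interval with $x_j(W_j)\ge1-3\eta$.

\medskip\noindent{\em Opening periods.}
Give period $s$ the weight $My_s$. Call it {\em heavy} if its weight is at
least $1$, and {\em light} otherwise. A light period has {\em class} $c$ if
$2^c\le C_s<2^{c+1}$. We open three sets of periods.
\begin{enumerate}
\item[(a)] All heavy periods.
\item[(b)] Cut each class, in time order, into groups of weight in $[1,2)$
  and possibly one last group of weight below $1$. In each group of weight at
  least $1$, open a period of least joint cost. We call it a {\em
  representative} of the class.
\item[(c)] A set of light periods that meets every set of the form
  $\{s\in I: s\hbox{ is light},\ C_s\ge r\}$ that has weight at least $6$,
  where $I$ is an interval.
\end{enumerate}
To get (c), apply Theorem~\ref{thm:li} to the light periods, with $c_s=K_s$,
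$\hat y_s=My_s$, and capacities $C'_s=(T+1)^{|\{t:\,C_t<C_s\}|}$. Let $R_I$ be
the largest value $C'_t$ such that the periods $s\in I$ with $C'_s\ge C'_t$
weigh at least $6$, or $0$ if there is none. The smaller values of $C'$ sum to
less than $C'_t$, so the solution contains a period of $I$ with $C'_s\ge R_I$.
This gives (c). The three sets have total joint cost at most $2MY$.

\medskip\noindent{\em Moving demands to open periods.}
If the light periods of $W_j$ carry $x_j$-mass at most $\eta$, restrict $x_j$
to the heavy periods of $W_j$ and rescale it to have mass $1$. The scaling
factor is at most $1/(1-4\eta)$.

Otherwise there is a number $r$ such that the light periods of $W_j$ with
$C_s\ge r$, and those with $C_s\le r$, each carry mass at least $\eta/2$. The
first set weighs at least $M\eta/2\ge6$, so by (c) it contains an open period
$\sigma_j$. Restrict $x_j$ to the second set and rescale it, by at most
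$2/\eta$. Then slide the mass at each period $s$ towards $\sigma_j$, until it
is at $\sigma_j$ or at a representative of the class of $s$. It stays in
$W_j$, and it arrives at a light period whose class is at least that of $s$.

A heavy period $s$ now has load at most $C_s/(1-4\eta)$. An open light period
$\sigma$ receives mass of class $c$ only if $2^c\le C_\sigma$. This mass comes
from at most three groups, because it never passes a representative of its
class. Each group sends volume at most
$(2/\eta)\cdot2^{c+1}\cdot(2/M)=2^c/6$. Summing over $c$, the load of $\sigma$
is at most $C_\sigma$. Sliding loses at most a factor of $2$ in capacity, so
the new assignment $x'$ satisfies
\begin{equation}\label{eq:linear}
\sum_{j,s}k_{i(j)}\frac{d_jx'_{js}}{C_s}
\le\frac4\eta\sum_{j,s}k_{i(j)}\frac{d_jx_{js}}{C_s}\le\frac{4Z}{\eta}.
\end{equation}

\medskip\noindent{\em Consolidating items.}
For a phase $P$ of item $i$, put $k_P=k_i$ and
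$q_P=\sum_{j\in J_i}d_jx'_j(P)$. Notice that $x'_j(P)>0$ implies
$P\subseteq W_j$. So if, for every $P$, we order $q_P$ units of its item
anywhere in $P$, we get a plan with holding cost at most $H(x)/\eta$.

Consider the transportation problem of splitting each $q_P$ into amounts
$q_{Ps}$ over the open periods $s\in P$, with capacities $C_s/(1-4\eta)$, so
as to minimize $\sum_{P,s}k_Pq_{Ps}/C_s$. By~\eqref{eq:linear}, its optimum is
at most $4Z/\eta$. The support of an optimal vertex is a forest on phases and
periods. Root each tree. For each phase $P$, take its children $s$ with
$q_{Ps}<\eta C_s$, and redistribute their total among them, filling each up to
$\eta C_s$ in order of decreasing capacity. This does not increase the
objective. A period has at most one parent, so its final load is at most
$$
\Big(\frac1{1-4\eta}+\eta\Big)C_s\le(1+\eps)C_s .
$$
Each phase is left with at most two positive amounts below $\eta C_s$: the one
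at its parent and the last one filled. Every other positive amount contributes
at least $\eta k_P$ to the objective. The item costs therefore total at most
$2\sum_ik_ip_i+4Z/\eta^2$, and the plan costs at most
$$
\frac{96}{\eta}\,Y+\Big(\frac6\eta+\frac4{\eta^2}\Big)Z+\frac1\eta\,H(x)
=O(1/\eps^2)\cdot\OPT. \qedhere
$$
\end{proof}

\end{document}
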